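\documentclass{article}

\usepackage{geometry}
\usepackage{tikz}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\ET}{\mathrm{ET}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{The Hardness of Counting Eulerian Tours in 4-Regular Planar Graphs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Ge and \v{S}tefankovi\v{c} that counting Eulerian tours ({\sc \#ET}) is \#P-complete in $4$-regular planar graphs. The number of Hamiltonian cycles of a graph is, up to a factor $-2$, a coefficient of a two-variable polynomial that enumerates the Eulerian tours of its medial graph. We recover this polynomial from unweighted counts by interpolation with one gadget, a ladder with doubled rungs. The same interpolation removes crossings. The proof needs no degree reduction and no modular arithmetic, and it does not assume that {\sc \#ET} is hard in general graphs. It also shows that counting A-trails in $4$-regular maps is \#P-complete.
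\end{abstract}

\section{Introduction}

A closed walk that uses every edge of a graph exactly once is an Eulerian tour, and {\sc \#ET} is the problem of counting these tours. Brightwell and Winkler~\cite{BW} proved that {\sc \#ET} is \#P-complete, by a reduction from counting Eulerian orientations that uses the BEST theorem and the Chinese remainder theorem. Creed~\cite{Creed} extended the result to planar graphs. Ge and \v{S}tefankovi\v{c}~\cite{GS} proved that {\sc \#ET} is \#P-complete, under polynomial-time Turing reductions, in $4$-regular planar graphs.

The proof in~\cite{GS} starts from the theorem of Brightwell and Winkler and adds two reductions, each carried out modulo many primes. The first simulates a vertex of degree $d$ by a recursive network of gadgets; a double induction shows that the network realizes all $d!$ permutations equally often modulo $p$. The second simulates a crossing. We know of no other proof, and recent applications~\cite{Aghazadeh,Whistler} quote the hardness results of~\cite{GS}.

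In this paper we reduce directly from counting Hamiltonian cycles in simple undirected graphs ({\sc \#HC}). The only result we assume is that {\sc \#HC} is \#P-complete~\cite{Valiant}. The idea is as follows. An Eulerian tour of the medial graph of $G$ amounts to replacing some edges of $G$ by bands, twisted or not, so that the resulting surface has one boundary curve (see, e.\,g.,~\cite{EMM}). If $G$ has $n$ vertices and $n-1$ bands are used, they form a spanning tree, as in Kotzig's theorem on A-trails~\cite{Kotzig}. If $n$ bands are used, they contain exactly one cycle, and it must be a M\"obius band. Giving twisted and untwisted bands different weights reveals the length of this cycle, so we can pick out the cycles of length $n$.

The tools are known. Our polynomial is a specialization of the one-circuit part of Jaeger's transition polynomial~\cite{Jaeger}. Interpolation over gadgets of growing length is a standard method~\cite{Valiant,JVW}. Our ladder is an instance of the $(0,X,Y)$ node of~\cite{GS}, with the length no longer required to be prime, and the idea of placing such a node at a crossing is also from~\cite{GS}; we derive its counts anew. What we add is the formula~\eqref{eq:hc} for Hamiltonian cycles, and the observation that the length of the ladder alone suffices to interpolate both variables. Together these replace the permutation network, the primes, and the appeal to~\cite{BW}. The results of~\cite{GS} on approximate counting and on achievable signatures are not treated here.

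\section{Definitions and Terminology}\label{sec:def}

As in~\cite{GS}, instances of {\sc \#ET} may have parallel edges, and tours that differ only in their starting point or direction are identified. Each edge consists of two half-edges. A \emph{transition system} of a $4$-regular graph $F$ chooses, at every vertex, one of the three pairings of its four half-edges. Following the pairings splits the edges of $F$ into closed trails. The Eulerian tours are the transition systems with exactly one closed trail, and $\ET(F)$ denotes their number. In particular, {\sc \#ET} in $4$-regular graphs is in \#P.

When four half-edges are labelled $0,1,2,3$, we name their pairings
$$
\text{\emph{cut}}=\{\{0,1\},\{2,3\}\},\qquad
\text{\emph{straight}}=\{\{0,3\},\{1,2\}\},\qquad
\text{\emph{crossed}}=\{\{0,2\},\{1,3\}\}.
$$
A \emph{marked graph} is a $4$-regular graph $F$ with a set of marked vertices, at each of which the half-edges are labelled $0,1,2,3$. At a marked vertex we give the cut, straight and crossed pairings the respective weights
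\begin{equation}\label{eq:weights}
t,\qquad \frac{1+r}{2},\qquad \frac{1-r}{2}.
\end{equation}
The weight of a tour is the product of its weights at the marked vertices, and $P_F(t,r)$ is the sum of the weights of all Eulerian tours of $F$. If $m$ vertices are marked, then $P_F$ has degree at most $m$ in each variable.

A \emph{gadget} is a graph with four dangling half-edges, labelled $0,1,2,3$, in which every vertex has degree $4$. A transition system of a gadget is \emph{valid} if it has no closed trail. It then consists of two trails that pair up the dangling half-edges, and this pairing is its \emph{type}. The \emph{counts} of the gadget are the numbers $(a,b,c)$ of valid systems of cut, straight and crossed type.

\section{The complexity of exact counting}

\subsection{The ladder gadget}

A \emph{rung} is the gadget with two vertices $u,v$ joined by two parallel edges, where $u$ carries the half-edges $0,3$ and $v$ carries $1,2$. The \emph{ladder} $L_k$ is a row of $k$ rungs in which the half-edges $3$ and $2$ of each rung are joined to the half-edges $0$ and $1$, respectively, of the next (Figure~\ref{fig:ladder}).

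\begin{figure}[htb]
\centering
\begin{tikzpicture}[thick,xscale=1.3]
\draw (0.2,1) node[left]{$0$} -- (4.8,1) node[right]{$3$};
\draw (0.2,0) node[left]{$1$} -- (4.8,0) node[right]{$2$};
\foreach \x in {1,2,3,4}{
  \draw (\x,0) to[bend left=30] (\x,1);
  \draw (\x,0) to[bend right=30] (\x,1);
  \node[circle,fill,inner sep=1.6pt] at (\x,0) {};
  \node[circle,fill,inner sep=1.6pt] at (\x,1) {};
}
\end{tikzpicture}
\caption{The ladder $L_4$}\label{fig:ladder}
\end{figure}

\begin{lemma}\label{lem:ladder}
Let $F$ be a marked graph with $m$ marked vertices. Let $F_k$ be the $4$-regular graph obtained by replacing each marked vertex by $L_k$, respecting the labels. Then
\begin{equation}\label{eq:ladder}
\ET(F_k)=6^{km}\,P_F(k/3,\,3^{-k}).
\end{equation}
\end{lemma}

\begin{proof}
A rung has nine transition systems. In one of them the two parallel edges are paired with each other at both $u$ and $v$; this system is not valid. In four they are paired at exactly one of $u,v$; these are straight. In the other four each parallel edge links a dangling half-edge at $u$ to one at $v$; two of these are cut and two are crossed. So $L_1$ has counts $(2,4,2)$.

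Now append a rung to a gadget with counts $(a,b,c)$. If both parts are cut, a closed trail appears. If exactly one is cut, the result is cut. If neither is cut, the result is straight when the two types agree and crossed when they differ. The new counts are therefore
$$
\big(6a+2(b+c),\ 4b+2c,\ 2b+4c\big).
$$
Thus $b+c$ is multiplied by $6$, $b-c$ is multiplied by $2$, and $a/(b+c)$ increases by $1/3$. By induction, $L_k$ has $b+c=6^k$, $b-c=2^k$ and $a=6^kk/3$. These counts are $6^k$ times the weights~\eqref{eq:weights} at $t=k/3$, $r=3^{-k}$.

Finally, a transition system of $F_k$ is an Eulerian tour if and only if it is valid in every ladder and replacing every ladder by its type gives an Eulerian tour of $F$. Summing over the tours of $F$ gives~\eqref{eq:ladder}.
\end{proof}

\begin{lemma}\label{lem:interp}
The coefficients of $P_F$ can be computed in polynomial time from the numbers $\ET(F_k)$, $1\leq k\leq (m+1)^2$.
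\end{lemma}

\begin{proof}
Equation~\eqref{eq:ladder} gives $(m+1)^2$ linear equations for the $(m+1)^2$ coefficients, with rational entries of polynomial length. It suffices to show that this system is nonsingular. Otherwise some nonzero polynomial $Q(t,r)$, of degree at most $m$ in each variable, would give a function
$$
Q(x/3,3^{-x})=\sum_{i=0}^m p_i(x)\,3^{-ix}
$$
with $(m+1)^2$ real zeros, where the polynomials $p_i$ have degree at most $m$ and are not all zero.

This contradicts a classical fact~\cite[Part~V]{PS}: a sum of $s\geq 1$ terms $p_i(x)e^{\lambda_i x}$, with distinct real $\lambda_i$ and nonzero real polynomials $p_i$ of degree at most $m$, has fewer than $s(m+1)$ real zeros. We recall its proof. The case $s=1$ is clear. For $s>1$, divide by one of the exponentials and differentiate $m+1$ times. One term vanishes, and the polynomials in the other $s-1$ terms keep their degrees. By Rolle's theorem at most $m+1$ zeros are lost, so the bound follows by induction.
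\end{proof}

\subsection{{\sc \#ET} is \#P-complete in 4-regular graphs}\label{sec:regular}

We next find the number of Hamiltonian cycles among the coefficients that Lemma~\ref{lem:interp} computes.

\begin{theorem}\label{thm:regular}
There is a polynomial-time Turing reduction from {\sc \#HC} to {\sc \#ET} in $4$-regular graphs.
\end{theorem}

The proof follows a construction and one lemma. Let $G=(V,E)$ be a simple graph with $n$ vertices and $m$ edges. We may assume that all degrees are at least $2$, since otherwise $G$ has no Hamiltonian cycle. In particular, $m\geq n$.

The \emph{medial graph} $M$ has vertex set $E$. For each $v\in V$ we join the edges of $G$ at $v$, in any order, by a directed cycle $R_v$, the \emph{ring} of $v$. The edges of $M$ are those of the rings; their directions serve only to define the labels. Each $e=uv$ lies on exactly two rings, so $M$ is $4$-regular. We mark all $m$ vertices of $M$, and label the half-edges at $e$ so that $R_u$ enters by $0$ and leaves by $1$, while $R_v$ enters by $2$ and leaves by $3$. Thus the cut pairing keeps the two rings apart. The straight pairing joins the entering half-edge of each ring to the leaving half-edge of the other. The crossed pairing joins the two entering half-edges, and the two leaving ones.

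\begin{lemma}\label{lem:cycle}
Consider a transition system of $M$, and let $H$ be the spanning subgraph of $G$ formed by the edges at which the pairing is not cut. Suppose that $H$ has exactly $n$ edges. Then the system is an Eulerian tour if and only if $H$ is connected and its unique cycle has an odd number of crossed edges.
\end{lemma}

\begin{proof}
A trail can pass from $R_u$ to $R_v$ only at an edge $uv$ of $H$. So if $H$ is disconnected, there are at least two closed trails. Assume that $H$ is connected. Having $n$ edges, it consists of one cycle $C$ with trees attached.

Suppose that $v$ is a leaf of $H$, with edge $e=uv$. The pairing is cut at every other vertex of $R_v$. Hence a trail that reaches $e$ along $R_u$ goes once around $R_v$, in one direction or the other, and then continues along $R_u$. Making $e$ cut and discarding $R_v$ only removes this detour, and leaves the number of closed trails unchanged. We remove leaves in this way until only the rings of the vertices of $C$ remain, and all pairings outside $C$ are cut.

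Let $v_1,\dots,v_\ell$ be the vertices of $C$ in order, and let $e_i=v_iv_{i+1}$, with indices modulo $\ell$. The ring of $v_i$ consists of a directed path $A_i$ from $e_{i-1}$ to $e_i$ and a directed path $B_i$ from $e_i$ back to $e_{i-1}$. The straight pairing at $e_i$ joins $A_i$ to $A_{i+1}$ and $B_i$ to $B_{i+1}$. The crossed pairing joins $A_i$ to $B_{i+1}$ and $B_i$ to $A_{i+1}$. So two strands run around $C$ and change places at each crossed edge. They form one closed trail if the number of changes is odd, and two if it is even.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
The coefficient of $t^{m-n}$ in $P_M$ comes from the tours for which $H$ has exactly $n$ edges. Fix a connected spanning subgraph $H$ with $n$ edges, and let $\ell$ be the length of its cycle. Put $p=(1+r)/2$ and $q=(1-r)/2$. By Lemma~\ref{lem:cycle}, the contribution of $H$ to this coefficient is
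$$
(p+q)^{n-\ell}\sum_{j\text{ odd}}\binom{\ell}{j}p^{\ell-j}q^j
=(p+q)^{n-\ell}\,\frac{(p+q)^\ell-(p-q)^\ell}{2}
=\frac{1-r^\ell}{2}.
$$
Disconnected subgraphs contribute nothing, and $\ell=n$ exactly when $H$ is a Hamiltonian cycle. Hence
\begin{equation}\label{eq:hc}
\text{number of Hamiltonian cycles of $G$}\;=\;-2\cdot\big(\text{coefficient of $t^{m-n}r^n$ in $P_M$}\big).
\end{equation}
By Lemma~\ref{lem:interp}, we obtain this coefficient by querying the oracle on the graphs $M_k$ for $1\leq k\leq(m+1)^2$. Each $M_k$ is $4$-regular and has $2km$ vertices.
\end{proof}

\subsection{{\sc \#ET} is \#P-complete in 4-regular planar graphs}

A crossing is a marked vertex at which only the crossed pairing has nonzero weight, so Lemma~\ref{lem:interp} also removes crossings.

\begin{theorem}\label{thm:planar}
There is a polynomial-time Turing reduction from {\sc \#ET} in $4$-regular graphs to {\sc \#ET} in $4$-regular planar graphs. Consequently, the latter problem is \#P-complete.
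\end{theorem}

\begin{proof}
Let $G$ be $4$-regular. Draw it in the plane, in polynomial time, so that no edge passes through a vertex and every crossing is a transversal crossing of exactly two edges. Turn each crossing into a marked vertex, with its half-edges labelled $0,1,2,3$ in cyclic order, and leave the vertices of $G$ unmarked. This gives a plane marked graph $F$.

The labels also appear in cyclic order around the ladder in Figure~\ref{fig:ladder}, so every $F_k$ is planar. By Lemma~\ref{lem:interp}, we can compute $P_F$ with the oracle. At $t=0$, $r=-1$ the weights~\eqref{eq:weights} are $0,0,1$, and choosing the crossed pairing at every marked vertex restores $G$. Hence $P_F(0,-1)=\ET(G)$.

The problem is in \#P, and it is \#P-hard by this reduction, Theorem~\ref{thm:regular}, and the hardness of {\sc \#HC}.
\end{proof}

\begin{remark}
If the graph $G$ of Section~\ref{sec:regular} is plane and every ring runs counterclockwise around its vertex, then $M$ is plane and its labels are in cyclic order. The graphs $M_k$ are then already planar. Since {\sc \#HC} is \#P-complete in planar graphs~\cite{LOT}, a reader willing to assume this can omit the second reduction.
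\end{remark}

\subsection{{\sc \#A-trails} is \#P-complete in 4-regular maps}

The other exact counting result of~\cite{GS} follows from the same construction. A \emph{map} is a graph with a cyclic order of the half-edges at each vertex. An \emph{A-trail} is an Eulerian tour that pairs only half-edges that are consecutive in these orders. The problem {\sc \#A-trails} of counting them is clearly in \#P.

\begin{theorem}
There is a polynomial-time Turing reduction from {\sc \#HC} to {\sc \#A-trails} in $4$-regular maps.
\end{theorem}

\begin{proof}
The vertices of $M_k$ are partitioned into $km$ rungs. In a rung with parallel edges $f,g$, give $u$ the cyclic order $(0,3,g,f)$ and give $v$ the cyclic order $(1,f,2,g)$. The pairings allowed at $v$ are $\{\{1,f\},\{2,g\}\}$ and $\{\{1,g\},\{2,f\}\}$. With $\{\{0,3\},\{f,g\}\}$ at $u$, both give the straight type. With the other allowed pairing $\{\{0,f\},\{3,g\}\}$ at $u$, one gives the cut type and one the crossed type.

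So the counts of every rung drop from $(2,4,2)$ to $(1,2,1)$, and the map has exactly $2^{-km}\,\ET(M_k)$ A-trails. An oracle for {\sc \#A-trails} therefore answers all the queries made in the proof of Theorem~\ref{thm:regular}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aghazadeh}
R.~Aghazadeh.
\newblock How hard is it to compute cover time?
\newblock arXiv:2610.38998, 2026.

\bibitem{BW}
G.~R. Brightwell and P.~Winkler.
\newblock Counting Eulerian circuits is \#P-complete.
\newblock In {\em ALENEX/ANALCO}, pages 259--262, 2005.
\newblock See also arXiv:cs/0405067.

\bibitem{Creed}
P.~Creed.
\newblock {\em Counting and Sampling Problems on Eulerian Graphs}.
\newblock PhD thesis, University of Edinburgh, 2010.

\bibitem{EMM}
J.~A. Ellis-Monaghan and I.~Moffatt.
\newblock Twisted duality for embedded graphs.
\newblock {\em Trans. Amer. Math. Soc.}, 364:1529--1569, 2012.

\bibitem{GS}
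Q.~Ge and D.~\v{S}tefankovi\v{c}.
\newblock The complexity of counting Eulerian tours in 4-regular graphs.
\newblock {\em Algorithmica}, 63:588--601, 2012.
\newblock See also arXiv:1009.5019.

\bibitem{Jaeger}
F.~Jaeger.
\newblock On transition polynomials of 4-regular graphs.
\newblock In {\em Cycles and Rays}, pages 123--150. Kluwer, 1990.

\bibitem{JVW}
F.~Jaeger, D.~L. Vertigan, and D.~J.~A. Welsh.
\newblock On the computational complexity of the Jones and Tutte polynomials.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 108:35--53, 1990.

\bibitem{Kotzig}
A.~Kotzig.
\newblock Eulerian lines in finite 4-valent graphs and their transformations.
\newblock In {\em Theory of Graphs (Proc. Colloq., Tihany, 1966)}, pages 219--230. Academic Press, 1968.

\bibitem{LOT}
M.~Li\'{s}kiewicz, M.~Ogihara, and S.~Toda.
\newblock The complexity of counting self-avoiding walks in subgraphs of two-dimensional grids and hypercubes.
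\newblock {\em Theoret. Comput. Sci.}, 304:129--156, 2003.

\bibitem{PS}
G.~P\'{o}lya and G.~Szeg\H{o}.
\newblock {\em Problems and Theorems in Analysis II}.
\newblock Springer, 1976.

\bibitem{Valiant}
L.~G. Valiant.
\newblock The complexity of enumeration and reliability problems.
\newblock {\em SIAM J. Comput.}, 8:410--421, 1979.

\bibitem{Whistler}
W.~Whistler.
\newblock Counting spanning quasi-trees of ribbon graphs: determinants and \#P-completeness.
\newblock arXiv:2607.19713, 2026.

\end{thebibliography}

\end{document}
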